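\documentclass{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\Asc}{Asc}
\newcommand{\htop}{h_{\mathrm{top}}}
\newcommand{\cU}{\mathscr{U}}
\newcommand{\cV}{\mathscr{V}}
\newcommand{\cW}{\mathscr{W}}
\newcommand{\setcomp}[1]{{#1}^{\mathsf{c}}}

\begin{document}

\title[Intricacy, average sample complexity, and entropy]
{Intricacy, average sample complexity, and entropy:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Petersen and Wilson proved that the intricacy and the average sample complexity of a dynamical system both have the entropy as their supremum over open covers, or over finite partitions. We obtain this theorem by averaging one elementary inequality, with no need to count exceptional sets. The proof gives a sharp rate of convergence, and it applies equally to general intricacy weights and to actions of amenable groups.
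\end{abstract}

\maketitle

\section{Introduction}

The neural complexity of G.~Tononi, O.~Sporns, and G.~Edelman \cite{TSE} is an average of the mutual information between a part of a finite system and the rest of it. J.~Buzzi and L.~Zambotti \cite{BZ} classified the exchangeable and weakly additive averages of this kind, under the name \emph{intricacies}. K.~Petersen and B.~Wilson \cite{PW} brought the idea into dynamics by taking the parts to be sets of times. For a continuous map $T$ of a compact Hausdorff space $X$, an open cover $\cU$, and a set $S\subset n^*=\{0,\dots,n-1\}$, write $\cU_S=\bigvee_{i\in S}T^{-i}\cU$ and $\setcomp{S}=n^*\setminus S$. Put $H(\cU)=\log N(\cU)$, where $N(\cU)$ is the least size of a subcover. Their \emph{average sample complexity} and \emph{intricacy} are
\begin{align}
\Asc(X,\cU,T)&=\lim_{n\to\infty}\frac1n\sum_{S\subset n^*}2^{-n}H(\cU_S),\label{eq:asc}\\
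\Int(X,\cU,T)&=\lim_{n\to\infty}\frac1n\sum_{S\subset n^*}2^{-n}\bigl[H(\cU_S)+H(\cU_{\setcomp{S}})-H(\cU_{n^*})\bigr].\label{eq:int}
\end{align}
The main theorem of \cite{PW} says that the supremum over $\cU$ of either quantity is the topological entropy, and that the corresponding statement holds for measure-preserving systems \cite[Theorems 3.1 and 5.6, Corollary 5.8]{PW}.

The proof in \cite{PW} passes to the finer cover $\cU_{k^*}$. Sampling this cover along $S$ amounts to sampling $\cU$ along $S+k^*$, so the task is to control the set $E(S)=n^*\setminus(S+k^*)$ of unobserved times. To do this, Petersen and Wilson cut $n^*$ into blocks of length $k/2$, call $S$ bad if it misses too many blocks, and show by Stirling's formula that bad sets are rare \cite[Lemma 3.2]{PW}. Weights other than $2^{-n}$ need two further lemmas \cite[Appendix B]{PW}. The same counting lemma underlies the recent extension to free semigroup actions by J.~Huang, Z.~Xiao, and Y.~Zhao \cite[Lemma 3.1]{HXZ}. There are also versions for amenable groups, proved by J.~Li and S.~Tu with quasitilings \cite{LT}, and for random bundle transformations \cite{YCZ}; for these two papers we rely on the accounts in \cite{HX,HXZ}.

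In this paper we show that the counting can be left out. The entropy lost through the unobserved times is bounded by a \emph{linear} function of $|E(S)|$, so only the mean of $|E(S)|$ matters. The mean can be read off at once, since a time is unobserved exactly when $k$ given times are all absent from $S$. Blocks, bad sets, and binomial estimates all disappear, and what remains is the explicit bound
\[
0\le \htop(X,\cU,T)-\Asc(X,\cU_{k^*},T)\le 2^{-k}\log N(\cU),
\]
which is attained by full shifts.

The choice of $\cU_{k^*}$, the set $E(S)$, and inequality \eqref{eq:key} below come from \cite{PW}, where the inequality is used for the sets that are not bad. Our contribution is to use it for every $S$ and average. Choosing a random set and paying separately for each point that it fails to cover is a familiar device in combinatorics, as in the classical bound for dominating sets \cite[Theorem 1.2.2]{AS}.

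Section~\ref{sec:basic} checks that the limits exist, so that no result of \cite{PW} is assumed. Section~\ref{sec:top} contains the proof, Section~\ref{sec:meas} gives the measure-theoretic statement, and Section~\ref{sec:q} raises a question. The appendices treat general weights and amenable groups.

\subsection{Terminology and notation}
A \emph{topological dynamical system} $(X,T)$ is a continuous self-map $T$ of a nonempty compact Hausdorff space $X$. We do not assume that $X$ is metrizable, that $T$ is one-to-one or onto, or that the entropy is finite. We write $S+k^*=\{s+i:s\in S,\ i\in k^*\}$ and $\cU_\emptyset=\{X\}$. A cover $\cV$ \emph{refines} $\cU$ if each member of $\cV$ lies in a member of $\cU$. As usual,
\[
\htop(X,\cU,T)=\lim_{n\to\infty}\frac1nH(\cU_{n^*}),\qquad \htop(X,T)=\sup_{\cU}\htop(X,\cU,T).
\]
References to numbered statements of \cite{PW} follow the arXiv version.

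\section{Basic properties of intricacy and average sample complexity}\label{sec:basic}

We use only three properties of $H$, each immediate from the definition of $N$:
\begin{enumerate}
\item[(H1)] $H(\{X\})=0$, and $H(\cU)\le H(\cV)<\infty$ whenever $\cV$ refines $\cU$;
\item[(H2)] $H(\cU\vee\cV)\le H(\cU)+H(\cV)$;
\item[(H3)] $H(T^{-1}\cU)\le H(\cU)$.
\end{enumerate}
The next proposition and its proof are as in \cite[Section 2]{PW}.

\begin{proposition}\label{prop:basic}
The limits \eqref{eq:asc} and \eqref{eq:int} exist, and
\begin{gather}
\Int(X,\cU,T)=2\Asc(X,\cU,T)-\htop(X,\cU,T),\label{eq:identity}\\
\Int(X,\cU,T)\le\Asc(X,\cU,T)\le\htop(X,\cU,T).\label{eq:upper}
\end{gather}
\end{proposition}

\begin{proof}
Let $b_n$ be the mean of $H(\cU_S)$ over $S\subset n^*$. Write $S\subset(n+m)^*$ as $A\cup(n+B)$ with $A\subset n^*$ and $B\subset m^*$. Then $H(\cU_S)\le H(\cU_A)+H(\cU_B)$ by (H2) and (H3). If $S$ is uniformly distributed, so are $A$ and $B$. Hence $0\le b_{n+m}\le b_n+b_m$, and $b_n/n$ converges by subadditivity. Since $S$ and $\setcomp{S}$ have the same distribution, the sum in \eqref{eq:int} equals $2b_n-H(\cU_{n^*})$, which gives \eqref{eq:identity}. Finally $b_n\le H(\cU_{n^*})$ by (H1), which gives \eqref{eq:upper}.
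\end{proof}

\section{The suprema over open covers equal topological entropy}\label{sec:top}

By \eqref{eq:upper}, neither supremum exceeds the entropy. The content of the following theorem is therefore the lower bound.

\begin{theorem}\label{thm:top}
For every topological dynamical system $(X,T)$, open cover $\cU$, and $k\ge1$,
\begin{align}
\Asc(X,\cU_{k^*},T)&\ge\htop(X,\cU,T)-2^{-k}H(\cU),\label{eq:asclower}\\
\Int(X,\cU_{k^*},T)&\ge\htop(X,\cU,T)-2\cdot2^{-k}H(\cU).\label{eq:intlower}
\end{align}
Consequently
\[
\sup_{\cU}\Asc(X,\cU,T)=\sup_{\cU}\Int(X,\cU,T)=\htop(X,T).
\]
\end{theorem}

Each unobserved time costs at most $H(\cU)$, so we first find how many there are on average.

\begin{lemma}\label{lem:mean}
The mean over $S\subset n^*$ of the size of $E(S)=n^*\setminus(S+k^*)$ lies between $2^{-k}n$ and $2^{-k}n+k$.
\end{lemma}

\begin{proof}
A time $j\in n^*$ belongs to $E(S)$ exactly when $S$ contains none of $j,j-1,\dots,j-k+1$. This has probability $2^{-k}$ if $j\ge k$, and probability between $2^{-k}$ and $1$ if $j<k$. Sum over $j$.
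\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:top}]
Put $\cV=\cU_{k^*}$ and let $S\subset n^*$. For $j\in n^*$, the cover $T^{-j}\cU$ is a factor of the join $\cV_S$ if $j\in S+k^*$, and of $\cU_{E(S)}$ otherwise. Thus $\cV_S\vee\cU_{E(S)}$ refines $\cU_{n^*}$, and (H1)--(H3) give
\begin{equation}\label{eq:key}
H(\cU_{n^*})\le H(\cV_S)+|E(S)|\,H(\cU).
\end{equation}
Average over $S$ and divide by $n$. By Lemma~\ref{lem:mean},
\[
\frac1nH(\cU_{n^*})\le\frac1n\sum_{S\subset n^*}2^{-n}H(\cV_S)+\Bigl(2^{-k}+\frac kn\Bigr)H(\cU),
\]
and letting $n\to\infty$ proves \eqref{eq:asclower}.

The covers $\cV_{n^*}$ and $\cU_{(n+k-1)^*}$ refine each other, so $\htop(X,\cV,T)=\htop(X,\cU,T)$. Hence \eqref{eq:identity}, applied to $\cV$, turns \eqref{eq:asclower} into \eqref{eq:intlower}. Letting $k\to\infty$ shows that both suprema are at least $\htop(X,\cU,T)$ for every $\cU$, and \eqref{eq:upper} completes the proof.
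\end{proof}

\begin{example}\label{ex:sharp}
Let $\cU$ be the cover of the full $r$-shift by the time-zero cylinders, so that $H(\cU)=\htop(X,\cU,T)=\log r$. Here $H((\cU_{k^*})_S)=|S+k^*|\log r$, and $|S+k^*|$ differs from $n-|E(S)|$ by less than $k$. By Lemma~\ref{lem:mean} and \eqref{eq:identity},
\[
\Asc(X,\cU_{k^*},T)=(1-2^{-k})\log r,\qquad \Int(X,\cU_{k^*},T)=(1-2\cdot2^{-k})\log r.
\]
So \eqref{eq:asclower} and \eqref{eq:intlower} are equalities for every $k$.
\end{example}

The version with spanning and separated sets \cite[Corollary A.14]{PW} follows by the usual comparison. For a metric $d$ on $X$, put $d_S(x,y)=\max_{i\in S}d(T^ix,T^iy)$, with $d_\emptyset=0$. Let $r(S,\varepsilon)$ be the least number of closed $d_S$-balls of radius $\varepsilon$ that cover $X$, and $s(S,\varepsilon)$ the greatest number of points at mutual $d_S$-distances larger than $\varepsilon$. Define $\Asc_\varepsilon(X,T)$ and $\Asc'_\varepsilon(X,T)$ as in \eqref{eq:asc}, with an upper limit and with $\log r(S,\varepsilon)$ and $\log s(S,\varepsilon)$, respectively, in place of $H(\cU_S)$.

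\begin{corollary}
On a compact metric space, $\Asc_\varepsilon(X,T)$ and $\Asc'_\varepsilon(X,T)$ tend to $\htop(X,T)$ as $\varepsilon\to0^+$.
\end{corollary}

\begin{proof}
Given $\cU$, let $\varepsilon$ be so small that every closed $\varepsilon$-ball lies in a member of $\cU$, and let $\cW$ be an open cover by sets of diameter at most $\varepsilon$. Then $N(\cU_S)\le r(S,\varepsilon)\le s(S,\varepsilon)\le N(\cW_S)$ for all $S$, so
\[
\Asc(X,\cU,T)\le\Asc_\varepsilon(X,T)\le\Asc'_\varepsilon(X,T)\le\Asc(X,\cW,T)\le\htop(X,T).
\]
Now apply Theorem~\ref{thm:top}.
\end{proof}

\section{The suprema over partitions equal measure-theoretic entropy}\label{sec:meas}

Let $T$ be a measure-preserving map of a probability space $(X,\mathscr B,\mu)$, not necessarily invertible or ergodic. For a finite measurable partition $\alpha$, put $H_\mu(\alpha)=-\sum_{A\in\alpha}\mu(A)\log\mu(A)$. Writing $\alpha$ for $\cU$ and $H_\mu$ for $H$ in the definitions of $\Asc$, $\Int$, and $\htop$ defines $\Asc_\mu$, $\Int_\mu$, and $h_\mu$.

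\begin{theorem}\label{thm:meas}
For every finite measurable partition $\alpha$ and every $k\ge1$,
\begin{align*}
\Asc_\mu(X,\alpha_{k^*},T)&\ge h_\mu(X,\alpha,T)-2^{-k}H_\mu(\alpha),\\
\Int_\mu(X,\alpha_{k^*},T)&\ge h_\mu(X,\alpha,T)-2\cdot2^{-k}H_\mu(\alpha).
\end{align*}
Consequently
\[
\sup_\alpha\Asc_\mu(X,\alpha,T)=\sup_\alpha\Int_\mu(X,\alpha,T)=h_\mu(X,T).
\]
\end{theorem}

\begin{proof}
On finite partitions, $H_\mu$ is finite, vanishes on $\{X\}$, increases under refinement, is subadditive under joins, and satisfies $H_\mu(T^{-1}\alpha)=H_\mu(\alpha)$ \cite[Theorem 4.3]{Walters}. So (H1)--(H3) hold. The proofs of Proposition~\ref{prop:basic} and Theorem~\ref{thm:top} use nothing else about $H$, and they apply word for word.
\end{proof}

\section{A question}\label{sec:q}

Can $H(\cU)$ be replaced by $\htop(X,\cU,T)$ in \eqref{eq:asclower}? In other words, does every open cover satisfy
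\[
\Asc(X,\cU_{k^*},T)\ge(1-2^{-k})\,\htop(X,\cU,T)\,?
\]
For $k=1$ this follows by averaging $H(\cU_{n^*})\le H(\cU_S)+H(\cU_{\setcomp{S}})$. By Lemma~\ref{lem:mean} it holds for all $k$ whenever $H(\cU_F)\ge|F|\,\htop(X,\cU,T)$ for all finite sets $F$ of times. For invertible systems, that ``infimum rule'' is known for covers by disjoint sets and, with $H_\mu$, for partitions \cite{DFR}. We do not know the answer for overlapping covers.

\appendix

\section{General intricacy weights}\label{app:weights}

The weights of Buzzi and Zambotti \cite{BZ} are
\begin{equation}\label{eq:weights}
c_S^n=\int_{[0,1]}x^{|S|}(1-x)^{n-|S|}\,\lambda(dx),
\end{equation}
where $\lambda$ is a probability measure on $[0,1]$ invariant under $x\mapsto1-x$. Write $\Asc^\lambda$ and $\Int^\lambda$ for \eqref{eq:asc} and \eqref{eq:int} with $c_S^n$ in place of $2^{-n}$. Appendix B of \cite{PW} extends the main theorem to these weights under the standing assumption that $\lambda(\{0,1\})=0$. That is the case $a=0$ of the next theorem, which also shows that the assumption is needed.

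\begin{theorem}\label{thm:weights}
Let $a=\lambda(\{0\})$. For every topological dynamical system,
\[
\sup_{\cU}\Asc^\lambda(X,\cU,T)=(1-a)\,\htop(X,T),\qquad
\sup_{\cU}\Int^\lambda(X,\cU,T)=(1-2a)\,\htop(X,T),
\]
where $0\cdot\infty=0$. The same holds for measure-preserving systems, with finite partitions and $h_\mu$.
\end{theorem}

\begin{proof}
Formula \eqref{eq:weights} is the law of the set $S$ obtained by drawing $x$ from $\lambda$ and then keeping each time independently with probability $x$. In the proof of Proposition~\ref{prop:basic}, the sets $A$ and $B$ therefore have laws $c^n$ and $c^m$, and $\setcomp{S}$ has the same law as $S$. So that proposition still holds. The probability that $S$ avoids $k$ given elements of $n^*$ is now
\begin{equation}\label{eq:qk}
q_k=\int_{[0,1]}(1-x)^k\,\lambda(dx),
\end{equation}
so the mean of $|E(S)|$ is at most $q_kn+k$. Averaging \eqref{eq:key} gives \eqref{eq:asclower} and \eqref{eq:intlower} with $q_k$ in place of $2^{-k}$. Since $q_k\to a$ by bounded convergence, this settles the case $a=0$.

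In general, write $\lambda=a\delta_0+a\delta_1+(1-2a)\nu$, where $\nu$ is a symmetric probability measure with $\nu(\{0,1\})=0$. The two atoms produce $S=\emptyset$ and $S=n^*$, so
\begin{align*}
\Asc^\lambda(X,\cU,T)&=a\,\htop(X,\cU,T)+(1-2a)\Asc^\nu(X,\cU,T),\\
\Int^\lambda(X,\cU,T)&=(1-2a)\Int^\nu(X,\cU,T).
\end{align*}
These are at most $(1-a)\htop(X,\cU,T)$ and $(1-2a)\htop(X,\cU,T)$, respectively. By the first paragraph, applied to $\nu$, they tend to those values when $\cU$ is replaced by $\cU_{k^*}$ and $k\to\infty$. Take suprema over $\cU$. Only (H1)--(H3) were used, so the measure-theoretic statement follows too.
\end{proof}

\begin{rem}
Theorem A.11 of \cite{PW} states an analogue for pressure, in which a potential $f$ is summed over the times in $S$. We do not include it, because it needs modification when $f\ne0$. On a one-point space with $f=1$, the weighted count attached to $S$ is $e^{|S|}$, so the average sample pressure is $1/2$, whereas the topological pressure is $1$.
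\end{rem}

\section{Actions of amenable groups}

Let $G$ be a countably infinite group with a F{\o}lner sequence $(F_n)$, so that $|gF_n\triangle F_n|=o(|F_n|)$ for each $g\in G$. Let $G$ act on a compact Hausdorff space $X$ by homeomorphisms, and put $\cU_S=\bigvee_{g\in S}g^{-1}\cU$. Define $\Asc^\lambda$, $\Int^\lambda$, and $\htop$ as before, with $F_n$ in place of $n^*$ and $|F_n|$ in place of $n$. We take upper limits in all three definitions, so the existence of the limits plays no role. The identification of the suprema in this setting is due to Li and Tu \cite{LT}; the proof below uses no tilings.

\begin{theorem}
If $\lambda(\{0,1\})=0$, then
\[
\sup_{\cU}\Asc^\lambda(X,\cU,G)=\sup_{\cU}\Int^\lambda(X,\cU,G)=\htop(X,G).
\]
The same holds for probability-preserving actions, with finite partitions and $h_\mu$.
\end{theorem}

\begin{proof}
By (H1), the inequalities \eqref{eq:upper} hold for each $n$ before limits are taken. For the lower bound, choose any $K\subset G$ with $k\ge1$ elements, and put $\cV=\cU_K$ and $E(S)=F_n\setminus KS$. The covers $\cV_S$ and $\cU_{KS}$ refine each other, so as in \eqref{eq:key},
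\[
H(\cU_{F_n})\le H(\cV_S)+|E(S)|\,H(\cU),\qquad
H(\cV_{F_n})\le H(\cU_{F_n})+|KF_n\setminus F_n|\,H(\cU).
\]
An element $g\in F_n$ lies in $E(S)$ exactly when $S$ avoids $K^{-1}g$, and $K^{-1}g\subset F_n$ for all but $o(|F_n|)$ of these elements. So the mean of $|E(S)|$ is at most $q_k|F_n|+o(|F_n|)$, with $q_k$ as in \eqref{eq:qk}. Also $|KF_n\setminus F_n|=o(|F_n|)$. Hence the mean of $H(\cV_S)+H(\cV_{F_n\setminus S})-H(\cV_{F_n})$ is at least
\[
H(\cU_{F_n})-2q_k|F_n|\,H(\cU)-o(|F_n|).
\]
Thus $\Int^\lambda(X,\cV,G)\ge\htop(X,\cU,G)-2q_kH(\cU)$. Let $k\to\infty$ and take the supremum over $\cU$. The proof for partitions is identical.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AS}
N.~Alon and J.~H. Spencer, \emph{The Probabilistic Method}, 4th ed., Wiley, Hoboken, NJ, 2016.

\bibitem{BZ}
J.~Buzzi and L.~Zambotti, \emph{Mean mutual information and symmetry breaking for finite random fields}, Ann. Inst. Henri Poincar\'e Probab. Stat. \textbf{48} (2012), 343--367.

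\bibitem{DFR}
T.~Downarowicz, B.~Frej, and P.-P. Romagnoli, \emph{Shearer's inequality and infimum rule for Shannon entropy and topological entropy}, arXiv:1502.07459.

\bibitem{HX}
J.~Huang and Z.~Xiao, \emph{Local intricacy and average sample complexity for amenable group actions}, arXiv:2509.20738.

\bibitem{HXZ}
J.~Huang, Z.~Xiao, and Y.~Zhao, \emph{Dynamical intricacy and average sample complexity of free semigroup actions}, arXiv:2612.13410.

\bibitem{LT}
J.~Li and S.~Tu, \emph{Dynamical intricacy and average sample complexity of amenable group actions}, Sci. China Math. \textbf{65} (2022).

\bibitem{PW}
K.~Petersen and B.~Wilson, \emph{Dynamical intricacy and average sample complexity}, Dyn. Syst. \textbf{33} (2018), 369--418; arXiv:1512.01143.

\bibitem{TSE}
G.~Tononi, O.~Sporns, and G.~M. Edelman, \emph{A measure for brain complexity: relating functional segregation and integration in the nervous system}, Proc. Natl. Acad. Sci. USA \textbf{91} (1994), 5033--5037.

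\bibitem{Walters}
P.~Walters, \emph{An Introduction to Ergodic Theory}, Graduate Texts in Mathematics, vol.~79, Springer, New York, 1982.

\bibitem{YCZ}
K.~Yang, E.~Chen, and X.~Zhou, \emph{Dynamical intricacy and average sample complexity for random bundle transformations}, J. Math. Phys. \textbf{63} (2022).

\end{thebibliography}

\end{document}
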